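\documentclass[prl,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{bm}
\allowdisplaybreaks
\usepackage{hyperref}
\hypersetup{colorlinks=true,breaklinks,urlcolor=blue,linkcolor=blue,citecolor=blue}

\begin{document}

\title{Mosaic Topological Superconductors at Arbitrary Interaction Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Kitaev chain on a mosaic lattice with even interval, and replace the on-site potential by an arbitrary real function of the occupations of the modulated sites. This includes any disorder together with density interactions of any sign, strength and range among those sites. We prove that the many-body $Z_2$ invariant is nontrivial for every such function. The energy needed to add or remove a bulk fermion lies between the corresponding energies of two noninteracting mosaic chains. As a result, the fermionic gap is at least $[\sqrt{W^2+16\min(t,\Delta)^2}-W]/2$ at every length, where $t$ is the hopping, $\Delta$ is the pairing, and $W$ bounds the local field. The mean string order is at least $4t\Delta/(t+\Delta)^2$, however large $W$ is. Both bounds are optimal, and we find the optimal gap for each even interval. The proofs use an exact random-walk form of the hybridization expansion and require no small parameter.
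\end{abstract}
\maketitle

\emph{Introduction}.---The Kitaev chain is the simplest topological superconductor (TSC) with Majorana zero modes (MZMs) at its ends~\cite{Kitaev}. Its topological phase can be destroyed by strong random or quasiperiodic potentials~\cite{Motrunich,Cai,DeGottardi}, by strong interactions~\cite{Gangadharaiah,Stoudenmire}, and by the two together~\cite{Lobos}. Zeng, L\"u and You~\cite{Zeng} found a way around the first problem. They used a mosaic lattice~\cite{Wang}, in which the potential acts only on every $\kappa$th site, and showed with transfer matrices that for even $\kappa$ the $Z_2$ invariant is nontrivial for any potential. They also observed numerically that the gap shrinks without closing. A persistent gap has since been reported for Rice-Mele chains with disorder on one sublattice~\cite{Hattori}. These are single-particle results, and the transfer matrix gives no information once the fermions interact.

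For interacting Kitaev chains, the rigorous ground-state results known to us are of two kinds. Stability theorems cover general interactions that are sufficiently weak~\cite{Hastings,DeRoeck,Koma,Lapa}. They lose their force on a strongly modulated mosaic lattice, where the free gap is small. Exact solutions reach strong coupling, but only on frustration-free lines~\cite{Katsura,Wouters} or at points that map to free fermions~\cite{Miao,McGinley}. Conserved edge operators are also known, both in integrable chains~\cite{Fendley} and in chains whose interactions are chosen to commute with a given MZM~\cite{Koma,Moudgalya}. Such an operator gives a degeneracy, but it does not establish a bulk gap or bulk order.

Here we show that the protection found in Ref.~\cite{Zeng} extends to all density interactions among the modulated sites. For $N$ such sites this is a family of Hamiltonians with $2^N$ free real parameters. Throughout the family we determine the many-body invariant and prove optimal lower bounds on the fermionic gap and on the string order. Without interactions, the gap bound proves the numerical observation of Ref.~\cite{Zeng}. Complete proofs are given in the Supplementary Material, Secs.~S1--S6.

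\emph{Model Hamiltonian}.---For $t,\Delta>0$ we study
\begin{align}\label{H}
H={}&\sum_j\big[-t c_{j+1}^\dagger c_j+\Delta c_{j+1}^\dagger c_j^\dagger+\text{H.c.}\big]\nonumber\\
&+F(n_1,\dots,n_N),
\end{align}
where $n_k=f_k^\dagger f_k$, $f_k=c_{2k}$, and $F$ is any real function on $\{0,1\}^N$. The open chain has $L=2N+1$ sites, so that both end sites are unmodulated. The ring has $L=2N$ sites with $N\ge3$ and $c_{L+1}=sc_1$, where $s=\pm1$. The lattice has even interval $\kappa$ if $F$ involves only the sites $j=\kappa,2\kappa,\dots$. On a ring we then take $L$ to be a multiple of $\kappa$.

The local field on the $k$th even site is
\begin{equation}
V_k(n)=F(n)\big|_{n_k=1}-F(n)\big|_{n_k=0}.
\end{equation}
Let $V_k^-$ and $V_k^+$ be its minimum and maximum over the other occupations, and let $W=\max_{k,\pm}|V_k^\pm|$. For example, $F=\sum_k\mu_kn_k+\sum_{k<l}J_{kl}n_kn_l$ with $J_{kl}=J_{lk}$ has $W\le\max_k(|\mu_k|+\sum_{l\ne k}|J_{kl}|)$. The periodic, quasiperiodic and random even-$\kappa$ potentials of Ref.~\cite{Zeng} correspond to $J_{kl}=0$.

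\emph{Conserved charge}.---Each even site couples to its neighbors through the combination
\begin{equation}\label{D}
D_k=t(c_{2k-1}+c_{2k+1})+\Delta(c_{2k+1}^\dagger-c_{2k-1}^\dagger),
\end{equation}
so that
\begin{equation}\label{HD}
H=F(n)-\sum_{k=1}^N\big(f_k^\dagger D_k+D_k^\dagger f_k\big).
\end{equation}
These operators obey $\{D_k,D_l\}=0$ and $\{D_k,D_l^\dagger\}=K_{kl}$. The nonzero entries of $K$ are
\begin{equation}\label{K}
K_{kk}=K_0=2(t^2+\Delta^2),\quad K_{k,k\pm1}=t^2-\Delta^2,
\end{equation}
and, on a ring, $K_{1N}=K_{N1}=s(t^2-\Delta^2)$. The matrix $K$ is strictly diagonally dominant and hence positive definite. With $\tilde D_k=\sum_l(K^{-1})_{kl}D_l$, the charge
\begin{equation}
Q=\sum_k\big(n_k+D_k^\dagger\tilde D_k\big)\in\{0,1,\dots,2N\}
\end{equation}
is conserved. The open chain also has two exact MZMs,
\begin{equation}\label{MZM}
\gamma_L\propto\sum_{k=0}^N\delta^ka_{2k+1},\quad
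\gamma_R\propto\sum_{k=0}^N\delta^{N-k}b_{2k+1},
\end{equation}
where $c_j=(a_j+ib_j)/2$ and $\delta=(\Delta-t)/(\Delta+t)$. They commute with $H$ and $Q$.

This algebraic structure has precedents. Exact MZMs in chains of odd length appear in Ref.~\cite{Kawabata}, and related charges of XY chains, including quasilocal $U(1)$ symmetries, appear in Refs.~\cite{Fagotti,Moudgalya}. The symmetry does not tell us which sector contains the ground state, or how far away the other sectors are. These are the questions we answer.

\emph{Fermionic gap}.---Let $\bar K$ be the matrix obtained from $K$ by replacing each off-diagonal entry by minus its modulus. For a real diagonal matrix $U$, let $\varepsilon(U)$ be the unique positive solution of
\begin{equation}\label{eps}
\lambda_{\min}(\bar K+\varepsilon U)=\varepsilon^2,
\end{equation}
where $\lambda_{\min}$ is the lowest eigenvalue. On the open chain, $\varepsilon(U)$ is the lowest positive one-particle level of Eq.~(\ref{HD}) with $F=\sum_kU_kn_k$.

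Let $E_Q$ be the lowest energy at charge $Q$. Our main result is that, for every $F$ and $1\le m\le N$,
\begin{equation}\label{lower}
\begin{aligned}
E_{N+m}-E_N&\ge\varepsilon(V^-),\\
E_{N-m}-E_N&\ge\varepsilon(-V^+).
\end{aligned}
\end{equation}
This holds on the open chain and on both rings. On the open chain we also have
\begin{equation}\label{upper}
\begin{aligned}
E_{N+1}-E_N&\le\varepsilon(V^+),\\
E_{N-1}-E_N&\le\varepsilon(-V^-).
\end{aligned}
\end{equation}
Thus every ground state has $Q=N$. The addition and removal energies are bracketed by those of two free mosaic chains, which carry the smallest and the largest local fields.

It follows that the fermionic gap $E_g=\min_{Q\ne N}E_Q-E_N$ satisfies
\begin{equation}\label{gap}
E_g\ge\frac{\sqrt{W^2+16\min(t,\Delta)^2}-W}{2}
\end{equation}
at every length. For $t\ne\Delta$, a longer even interval gives a better bound $E_g\ge\varepsilon_\kappa$. Here $\varepsilon_\kappa$ is the unique solution in $(0,2\min(t,\Delta)]$ of
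\begin{equation}\label{gapk}
\begin{aligned}
W\varepsilon_\kappa&=2|t^2-\Delta^2|\sinh\vartheta\,\tanh(\kappa\vartheta/4),\\
K_0-\varepsilon_\kappa^2&=2|t^2-\Delta^2|\cosh\vartheta,\qquad\vartheta\ge0.
\end{aligned}
\end{equation}
For $\kappa=2$, and in the limit $\Delta\to t$, this reduces to Eq.~(\ref{gap}). At large $W$,
\begin{equation}\label{asym}
\varepsilon_\kappa\simeq\frac{4t\Delta}{W}\,\frac{1-|\delta|^{\kappa/2}}{1+|\delta|^{\kappa/2}}.
\end{equation}
The bound is attained on a ring with the constant mosaic potential $-W$. At a given $W$, no combination of disorder and interactions produces a smaller fermionic gap than that free, periodic system.

The gap $E_g$ can be seen in tunneling. Every $c_j$ is a combination of $\gamma_L$, $\gamma_R$ and operators that change $Q$ by one. The zero-temperature local spectral function of the open chain therefore vanishes for $0<|\omega|<E_g$. Its zero-bias weight comes entirely from Eq.~(\ref{MZM}) and is independent of $F$.

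Without interactions, $E_g$ is the full excitation gap. With interactions, the gap to neutral excitations can close, so no analogue of Eq.~(\ref{gap}) holds for it. To see this, take $t=\Delta$ and put one particle in each pair of modes $(f_k,D_k)$. Equation~(\ref{HD}) becomes the classical energy $F$ in a transverse field $2t$. For $F=J\sum_k(2n_k-1)(2n_{k+1}-1)$ it has an Ising transition to a density wave at $J=2t$~\cite{Pfeuty}. All our results hold on both sides of such a transition and at the critical point.

\emph{Topological invariant and string order}.---On either ring the ground state is unique, and its fermion parity is $\mathcal P_s=-s$. All states of the other parity lie at least $E_g$ above it. The many-body form of Kitaev's invariant is therefore
\begin{equation}\label{M}
M=\mathcal P_+\mathcal P_-=-1\quad\text{for every }F.
\end{equation}
The restriction to one sublattice is necessary when $t\ne\Delta$. Given any even site and any odd site of a ring, sufficiently large potentials on these two sites give $M=+1$. Hence, for $t\neq\Delta$, a set of sites tolerates all density interactions if and only if it lies in one sublattice. This converse concerns the invariant of a finite ring. Bulk transitions for odd $\kappa$ are described in Ref.~\cite{Zeng}.

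The open chain has long-range string order. For odd sites $j<j'$ define
\begin{equation}
O_{jj'}=O_{j'j}=-ib_j\prod_{j<m<j'}(1-2c_m^\dagger c_m)\,a_{j'},
\end{equation}
and put $O_{jj}=1$. In every ground state,
\begin{align}
\langle O_{jj'}\rangle&\ge\frac{2t\Delta}{t^2+\Delta^2},\label{order1}\\
\frac{1}{(N+1)^2}\sum_{j,j'\ \mathrm{odd}}\langle O_{jj'}\rangle&\ge\frac{4t\Delta}{(t+\Delta)^2}.\label{order2}
\end{align}
Both constants are the best ones that hold for all $F$ and $N$. They do not involve $W$, so they apply even to nonsummable long-range interactions. Since $O_{1L}$ equals $-ia_1b_L$ times the total parity, Eq.~(\ref{order1}) also bounds the end-to-end Majorana correlation at fixed parity.

\emph{Random-walk method}.---We expand $e^{-\beta H}$ in the hopping terms of Eq.~(\ref{HD}). This is the segment form of the hybridization expansion used in quantum Monte Carlo methods~\cite{Werner,Gull}. A history of the occupations $n_k(\tau)$ carries a positive weight $e^{-\int F d\tau}$ and a fermion determinant. With off-diagonal hybridization such determinants generally have no definite sign. In the mosaic chain the $D$ modes have zero energy, and we can reduce the determinant to $\det(1-P)$. The matrix $P$ describes a random walk between the time segments of the history. Diagonal dominance of $K$ gives the walk a positive killing probability at each step, and so the determinant is positive.

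The amplitude of an added fermion is a hitting probability of this walk. It decreases with imaginary time in each history separately. This fixes the sign of the only term in the equation of motion that involves $F$. We can then replace $V_k(n)$ by $V_k^\pm$ and obtain Eqs.~(\ref{lower}) and (\ref{upper}). A suitable string operator changes only the signs of some steps of the walk. This cannot decrease the determinant, which gives Eqs.~(\ref{order1}) and (\ref{order2}).

To summarize, a mosaic TSC with even interval keeps its nontrivial invariant, its fermionic gap and its string order under arbitrary density interactions among the modulated sites. In the worst case the gap falls as $1/W$, while the order stays above a constant. The proofs assume uniform $t$ and $\Delta$, and no potential or interaction on the odd sites. Stability against weak violations of these conditions at strong coupling is not addressed here.

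\onecolumngrid
\section{Supplementary Material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Section S1 sets up the charge-conserving form of the model, and Sec.~S2 derives the sign properties of its expansion. Sections S3 and S4 prove the gap bounds. Sections S5 and S6 treat the invariant and the string order. The system is finite throughout. The letter $C$ denotes positive constants that may depend on the system and on a chosen vector, but not on $\beta$ or on the history being summed over.

\section{S1. Charge-conserving form of the Hamiltonian}

On odd sites put $d_j^\pm=tc_j\pm\Delta c_j^\dagger$, so that $D_k=d_{2k-1}^-+d_{2k+1}^+$. On a single site,
\begin{equation}\label{dpm}
(d^\pm)^2=\pm t\Delta,\quad\{d^+,d^-\}=0,\quad
\{d^\pm,(d^\pm)^\dagger\}=t^2+\Delta^2,\quad\{d^+,(d^-)^\dagger\}=t^2-\Delta^2.
\end{equation}
These relations give $\{D_k,D_l\}=0$ and Eq.~(\ref{K}). Collecting the terms of Eq.~(\ref{H}) that contain $c_{2k}^\dagger$ gives Eq.~(\ref{HD}). Diagonal dominance follows from
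\begin{equation}\label{dom}
K_0-2|t^2-\Delta^2|=4\min(t,\Delta)^2>0.
\end{equation}
The operators $g=K^{-1/2}D$ are canonical fermions, and $Q=\sum_k(f_k^\dagger f_k+g_k^\dagger g_k)$. Also $\{\tilde D_k,D_l^\dagger\}=\delta_{kl}$.

On a ring, the $2N$ modes $f_k,g_k$ generate the whole Fock space. On the open chain, the identity $(t-\Delta)+\delta(t+\Delta)=0$ shows that $\gamma_L$ and $\gamma_R$ anticommute with every $D_k$. They supply the remaining mode. We normalize them to square to one. Each eigenspace of $i\gamma_L\gamma_R$ is a copy of the Fock space of $f_k,g_k$, and $\gamma_L$ exchanges the two copies. We work in either one.

Let $|\Omega\rangle$ be the normalized state with
\begin{equation}
f_k^\dagger|\Omega\rangle=0,\qquad D_k|\Omega\rangle=0\qquad\text{for all }k.
\end{equation}
It has $Q=N$.

Changing the signs of $f_k$ and $D_k$ together leaves Eq.~(\ref{HD}) unchanged. On the open chain such changes bring $K$ to $\bar K$. On a ring they do so for one value of $s$. For the other value they give $\bar K$ with the signs of its two corner entries reversed, and we call this the frustrated ring. We use these gauges in Secs.~S2--S4. A bar marks a quantity computed with $\bar K$ and the same $F$.

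The function $\lambda_{\min}(\bar K+xU)-x^2$ is concave in $x$, positive at $x=0$, and tends to $-\infty$. Hence Eq.~(\ref{eps}) has exactly one positive root, and for $x>0$,
\begin{equation}\label{root}
\lambda_{\min}(\bar K+xU)\ge x^2\quad\Longleftrightarrow\quad x\le\varepsilon(U).
\end{equation}
For $F=\sum_kU_kn_k$ the one-particle levels $E$ of Eq.~(\ref{HD}) solve $\det(K+EU-E^2)=0$. When $K=\bar K$, the lowest positive level is therefore $\varepsilon(U)$.

\section{S2. Random-walk representation}

\subsection{A. Weight of a history}

Write $u_k=f_k^\dagger D_k$. The Dyson series
\begin{equation}\label{Dyson}
e^{-\beta H}=\sum_{r\ge0}\ \sum_{h_1,\dots,h_r}\ \int_{0<\tau_1<\dots<\tau_r<\beta}d^r\tau\;
e^{-(\beta-\tau_r)F}h_r\cdots e^{-(\tau_2-\tau_1)F}h_1e^{-\tau_1F}
\end{equation}
converges in norm. Each letter $h_i$ is one of the $u_k$ or $u_k^\dagger$. We call $B=h_r\cdots h_1$ a word, and a word together with its times a history. On a state with definite occupations $n$, the integrand acts as $B$ times the positive number $e^{-\int F(n(\tau))d\tau}$. This number does not depend on $K$ or on the state of the $D$ modes.

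Call a word closed if, for each $k$, its letters with index $k$ alternate in time, starting with $u_k^\dagger$ and ending with $u_k$. A site may have no letters. Only closed words have nonzero matrix elements between states with all $n_k=1$, even when further $D$ or $D^\dagger$ operators are inserted. In a closed word, pair each $u_k^\dagger$ with the next $u_k$. Such a pair is a hole $p$, with site $k_p$, opening time $\tau_p^-$ and closing time $\tau_p^+$. Let $N_h$ be the number of holes.

Under time ordering, a hole contributes $[f_{k_p}^\dagger(\tau_p^+)f_{k_p}(\tau_p^-)][D_{k_p}(\tau_p^+)D_{k_p}^\dagger(\tau_p^-)]$, where the times only specify the order. Apply Wick's theorem in the state $|\Omega\rangle$, and let $\Theta$ be the step function. The $f$ contractions form the matrix $\delta_{k_pk_q}\Theta(\tau_p^+-\tau_q^-)$. It is triangular with unit diagonal, so its determinant is one. The $D$ contractions give
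\begin{equation}\label{Wick}
w(B)\equiv\langle\Omega|B|\Omega\rangle=\det G,\qquad G_{pq}=K_{k_pk_q}\Theta(\tau_p^+-\tau_q^-).
\end{equation}

Cut the time interval of each site at the opening times of its holes, and call the pieces cells. The first piece on each site is its initial cell. Every other cell begins at some $\tau_p^-$ and contains $\tau_p^+$. We label it by $p$. Define a matrix $P$ on the cells by
\begin{equation}
P_{px}=-K_{k_pl}/K_0\quad\text{if $x$ is the cell of a site $l\ne k_p$ that contains $\tau_p^+$}.
\end{equation}
All other entries vanish, including the rows of the initial cells. By Eq.~(\ref{dom}),
\begin{equation}\label{rows}
\sum_z|P_{xz}|\le\frac{|t^2-\Delta^2|}{t^2+\Delta^2}<1,\qquad\bar P_{xz}=|P_{xz}|.
\end{equation}

From each column $q$ of $G$, subtract the original column of the next hole on the same site, if there is one. This multiplies $G$ by a triangular matrix with unit diagonal. It turns the step function in Eq.~(\ref{Wick}) into the indicator that $\tau_p^+$ lies in cell $q$. The result is $K_0(1-P)$ restricted to the noninitial cells. The initial cells do not affect the determinant, because their rows in $P$ vanish. Therefore
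\begin{equation}\label{weight}
w(B)=K_0^{N_h}\det(1-P)=K_0^{N_h}\exp\Big(-\sum_{r\ge1}\frac{\mathrm{tr}\,P^r}{r}\Big)>0.
\end{equation}
If $P'$ is any real matrix with $|P'_{xz}|=\bar P_{xz}$, then $\mathrm{tr}\,P'^r\le\mathrm{tr}\,\bar P^r$. The same expansion gives
\begin{equation}\label{signs}
\det(1-P')\ge\det(1-\bar P).
\end{equation}
In particular $w(B)\ge\bar w(B)$.

\subsection{B. Amplitude of an added fermion}

For a real vector $v$, put $|\Omega_v\rangle=\sum_lv_lD_l^\dagger|\Omega\rangle$. Split a closed history at time $\tau$ as $B=B_2B_1$, and define $y_l(\tau)$ by
\begin{equation}\label{ydef}
\langle\Omega|B_2\tilde D_lB_1|\Omega_v\rangle=w(B)\,y_l(\tau).
\end{equation}
By Wick's theorem, the left side is the determinant of $G$ bordered by one row and one column. Its Schur complement is
\begin{equation}
y_l(\tau)=v_l-\sum_{q:\,k_q=l}\Theta(\tau-\tau_q^-)\,\xi_q,\qquad\text{where}\quad\sum_qG_{pq}\xi_q=(Kv)_{k_p}.
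\end{equation}
Thus $y$ is constant on each cell and equals $v_l$ on the initial cell of site $l$. It also obeys
\begin{equation}\label{constraint}
\sum_lK_{k_pl}\,y_l(\tau_p^+)=0\qquad\text{for each hole }p.
\end{equation}
Equivalently,
\begin{equation}\label{fixed}
y=Py+\hat v,
\end{equation}
where $\hat v$ equals $v_l$ on the initial cell of site $l$ and vanishes on noninitial cells.

Now take $K=\bar K$ and $v=\bm1=(1,\dots,1)$. We claim that
\begin{equation}\label{mono}
0\le y_l(\tau)\le1,\qquad y_l(\tau)\text{ is nonincreasing in }\tau.
\end{equation}
By Eq.~(\ref{rows}), the map $y\mapsto\bar Py+\hat v$ is a contraction in the maximum norm. It is enough to check that it preserves the nonempty closed set of cell functions obeying Eq.~(\ref{mono}). The image of such a function equals $1$ on initial cells. On a cell $p$ of site $k$, it is a combination of the neighboring values at time $\tau_p^+$. The coefficients are nonnegative, depend only on the sites, and sum to less than one. The times $\tau_p^+$ increase from one cell of site $k$ to the next. So the image again obeys Eq.~(\ref{mono}), and the claim follows.

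This has two consequences for $K=\bar K$ and arbitrary words:
\begin{align}
\langle\Omega|B_2f_lB_1|\Omega_{\bm1}\rangle&\le0,\label{fsign}\\
\langle\Omega|D_lB|\Omega_{\bm1}\rangle&\ge0.\label{Dsign}
\end{align}
For Eq.~(\ref{fsign}), use $f_l=\tilde D_lu_l^\dagger-u_l^\dagger\tilde D_l$. The matrix element vanishes unless $B_2u_l^\dagger B_1$ is closed. In that case, Eq.~(\ref{ydef}) shows that it equals $w(B_2u_l^\dagger B_1)$ times the jump of $y_l$ at the inserted letter. This jump is nonpositive.

For Eq.~(\ref{Dsign}) we may assume that $B$ is closed, so the matrix element is $w(B)(\bar Ky)_l(\beta)$. If site $l$ has a hole, Eq.~(\ref{constraint}) says that $(\bar Ky)_l$ vanishes at its last closing time. Afterwards $y_l$ is constant and the neighboring values do not increase, so $(\bar Ky)_l$ does not decrease. If site $l$ has no hole, the same reasoning starts from $(\bar K\bm1)_l>0$ at time zero.

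\subsection{C. Several fermions and the frustrated ring}

Now let $K$ be either $\bar K$ or the frustrated matrix. Denote by $y^{(j)}$ the solution of Eq.~(\ref{fixed}) with $v_l=\delta_{lj}$. Denote by $\bar y$ the solution with $\bar K$ and $v=\bm1$. For every closed history,
\begin{equation}\label{ybounds}
|y_l^{(j)}(\beta)|\le\bar y_l(\beta)\le1,\qquad
w(B)\,|y_l^{(j)}(\beta)|\le\bar w(B)\,\bar y_l(\beta).
\end{equation}
The first statement follows from the series $(1-P)^{-1}=\sum_rP^r$ and Eq.~(\ref{mono}). It implies the second when $K=\bar K$.

For the frustrated ring, let $x$ be the last cell of site $l$ and $z$ the initial cell of site $j$. Then $y_l^{(j)}(\beta)=[(1-P)^{-1}]_{xz}$. Cramer's rule and the decomposition of permutations into cycles give
\begin{equation}\label{paths}
\det(1-P)\,[(1-P)^{-1}]_{xz}=\sum_{\pi:x\to z}P(\pi)\,\det(1-P)_{\pi^c}.
\end{equation}
The sum runs over self-avoiding paths of cells, and $P(\pi)$ is the product of the entries along $\pi$. The last determinant is restricted to the cells outside $\pi$. It is a sum over collections of disjoint cycles on those cells.

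Draw the cells as vertical segments on the space-time cylinder. Draw each step out of a cell $p$ as a horizontal segment at height $\tau_p^+$. The path $\pi$ then gives a curve joining the two boundary circles of the cylinder. A cycle on the other cells gives a closed curve disjoint from it, which must have winding number zero. Such a cycle crosses the bond $(N,1)$ an even number of times, so it has the same weight for $P$ and $\bar P$. Hence $\det(1-P)_{\pi^c}=\det(1-\bar P)_{\pi^c}$, and this is positive by Eq.~(\ref{rows}). Taking absolute values in Eq.~(\ref{paths}) gives $w|y^{(j)}_l(\beta)|\le\bar w\,\bar y_l^{(j)}(\beta)\le\bar w\,\bar y_l(\beta)$, as required.

For a nonempty set of indices $I$, let $|\Omega_I\rangle=\prod_{j\in I}D_j^\dagger|\Omega\rangle$. Bordering $G$ by $|I|$ rows and columns gives
\begin{equation}
\langle\Omega_I|B|\Omega_I\rangle=w(B)\det\big[(Ky^{(j)})_l(\beta)\big]_{l,j\in I}.
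\end{equation}
In each term of this determinant, estimate one factor with the second part of Eq.~(\ref{ybounds}) and the others with the first part. We obtain
\begin{equation}\label{many}
|\langle\Omega_I|B|\Omega_I\rangle|\le C\,\bar w(B)\sum_l\bar y_l(\beta).
\end{equation}

\section{S3. Comparison with noninteracting mosaic lattices}

We assume $t\ne\Delta$ until the end of this section.

\subsection{A. Reduction to two correlation functions}

Define
\begin{equation}
Z(\beta)=\langle\Omega|e^{-\beta H}|\Omega\rangle,\qquad
Y(\beta)=\sum_l\langle\Omega|\tilde D_le^{-\beta H}|\Omega_{\bm1}\rangle.
\end{equation}
The expansions of $Z$ and $\bar Y$ have only nonnegative terms. We show that these two functions control all sectors with $Q\ge N$.

First, the vectors $A|\Omega_I\rangle$, with $A$ a word and $|I|=m$, span the sector $Q=N+m$. Here $|\Omega_\emptyset\rangle=|\Omega\rangle$. Indeed, for neighboring $k\ne l$ we have $[u_k,u_l^\dagger]=K_{kl}f_k^\dagger f_l$ with $K_{kl}\ne0$, and $[f_k^\dagger f_l,f_l^\dagger D_j]=f_k^\dagger D_j$. So the algebra spanned by words contains every $f_k^\dagger D_j$. It then contains every $f_k^\dagger g_j$ and its adjoint. These hoppings connect all occupation states of the modes $f,g$ that have the same charge. One such state is $\prod_{j\in I}g_j^\dagger|\Omega\rangle$, which is a combination of the $|\Omega_{I'}\rangle$ with $|I'|=m$. This proves the spanning property.

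Next, for $|\Phi\rangle=A|\Omega_I\rangle\neq0$ we have
\begin{equation}\label{domination}
\langle\Phi|e^{-\beta H}|\Phi\rangle\le
\begin{cases}CZ(\beta+2),&I=\emptyset,\\ C\bar Y(\beta+2),&I\ne\emptyset.\end{cases}
\end{equation}
The left side is a sum over histories $B$ of $\langle\Omega_I|A^\dagger BA|\Omega_I\rangle$, with positive weights. On the right, keep only the histories whose letters in $(0,1)$ spell $A$ and whose letters in $(\beta+1,\beta+2)$ spell $A^\dagger$. If $A$ has $r$ letters, integration over these two intervals gives a factor of at least $(e^{-\|F\|}/r!)^2$. The middle interval reproduces the weights on the left. For $I=\emptyset$ the matrix elements on the two sides agree. For $I\ne\emptyset$ they are compared by Eq.~(\ref{many}). This proves Eq.~(\ref{domination}).

In each sector, some spanning vector $|\Phi\rangle$ overlaps the lowest eigenspace. Hence
\begin{equation}\label{reduce}
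e^{-\beta E_N}\le CZ(\beta+2),\qquad e^{-\beta E_{N+m}}\le C\bar Y(\beta+2)\quad(m\ge1).
\end{equation}
The first inequality shows that $|\Omega\rangle$ itself overlaps the lowest eigenspace at $Q=N$. Therefore
\begin{equation}\label{Zbounds}
C^{-1}e^{-\beta E_N}\le Z(\beta)\le e^{-\beta E_N}.
\end{equation}

\subsection{B. Open chain and unfrustrated ring}

Here $K=\bar K$. Fix a real diagonal $U$ and write $\varepsilon=\varepsilon(U)$. The matrix $\bar K+\varepsilon U$ is irreducible and has nonpositive off-diagonal entries. By the Perron-Frobenius theorem, its lowest eigenvector $\varphi$ can be chosen strictly positive. It obeys $(\bar K\varphi)_l=\varepsilon(\varepsilon-U_l)\varphi_l$. Define
\begin{equation}
\eta=\sum_l\varphi_l\big(\varepsilon^{-1}D_l-f_l\big),\qquad
T(\tau)=\langle\Omega|e^{-(\beta-\tau)H}\eta\,e^{-\tau H}|\Omega_{\bm1}\rangle.
\end{equation}
The commutators $[H,D_l]=(\bar Kf)_l$ and $[H,f_l]=D_l-V_l(n)f_l$ give
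\begin{equation}
[H,\eta]=-\varepsilon\eta+\sum_l\varphi_l\,[V_l(n)-U_l]f_l.
\end{equation}
Consequently,
\begin{equation}\label{motion}
T'(\tau)+\varepsilon T(\tau)=\sum_l\varphi_l\,
\langle\Omega|e^{-(\beta-\tau)H}[V_l(n)-U_l]f_l\,e^{-\tau H}|\Omega_{\bm1}\rangle.
\end{equation}
Expand both exponentials using Eq.~(\ref{Dyson}). In each term $V_l(n)$ is a number in $[V_l^-,V_l^+]$. The remaining matrix element is nonpositive by Eq.~(\ref{fsign}).

Take $U=V^-$. The right side of Eq.~(\ref{motion}) is then nonpositive, so $T(\beta)\le e^{-\varepsilon\beta}T(0)$. Since $\eta|\Omega_{\bm1}\rangle$ has charge $N$, we have $T(0)\le Ce^{-\beta E_N}$. Since $\langle\Omega|f_l=0$, we also have
\begin{equation}
T(\beta)=\varepsilon^{-1}\sum_l\varphi_l\langle\Omega|D_le^{-\beta H}|\Omega_{\bm1}\rangle.
\end{equation}
Each matrix element in this sum is nonnegative by Eq.~(\ref{Dsign}). The function $Y(\beta)$ is a fixed linear combination of the same matrix elements, so $Y(\beta)\le CT(\beta)$. Restoring the bars, we have shown that
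\begin{equation}\label{Ydecay}
\bar Y(\beta)\le Ce^{-\beta[\bar E_N+\varepsilon(V^-)]}.
\end{equation}
Insert this into Eq.~(\ref{reduce}), take logarithms, divide by $\beta$, and let $\beta\to\infty$. All constants drop out, and the first line of Eq.~(\ref{lower}) follows.

Now take $U=V^+$. The right side of Eq.~(\ref{motion}) is nonnegative, so $T(\beta)\ge e^{-\varepsilon\beta}T(0)$. The identity $D_l|\Omega_{\bm1}\rangle=(\bar K\bm1)_l|\Omega\rangle$ and Eq.~(\ref{fsign}) give
\begin{equation}
T(0)\ge\varepsilon^{-1}\sum_l\varphi_l(\bar K\bm1)_l\,Z(\beta)\ge C^{-1}e^{-\beta E_N}.
\end{equation}
On the other hand, $T(\beta)\le Ce^{-\beta E_{N+1}}$. Letting $\beta\to\infty$ proves the first line of Eq.~(\ref{upper}).

\subsection{C. Remaining cases}

For the frustrated ring, Eqs.~(\ref{reduce}) and (\ref{Ydecay}) give $E_{N+m}\ge\bar E_N+\varepsilon(V^-)$. Since $w\ge\bar w$, we have $Z\ge\bar Z$. Equation~(\ref{Zbounds}) then gives $E_N\le\bar E_N$. So the first line of Eq.~(\ref{lower}) holds in this case too.

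The substitution $f_k\to f_k^\dagger$, $D_k\to-D_k^\dagger$ preserves the anticommutators and the hopping term of Eq.~(\ref{HD}). It sends $Q$ to $2N-Q$ and $F(n)$ to $F(\bm1-n)$. The local fields of the new function have minima $-V_k^+$ and maxima $-V_k^-$. This proves the second lines of Eqs.~(\ref{lower}) and (\ref{upper}).

Finally, in the canonical modes we have $H=F-\sum_{kl}(K^{1/2})_{kl}(f_k^\dagger g_l+\text{H.c.})$. The energies $E_Q$ are therefore continuous in $t,\Delta>0$, as is the root $\varepsilon(U)$. All the inequalities extend to $t=\Delta$.

\section{S4. Optimal gap for even interval \texorpdfstring{$\boldsymbol{\kappa}$}{kappa}}

Let $\kappa=2m$. Let $U^0$ be the diagonal matrix equal to $-W$ when $k$ is a multiple of $m$, and to zero otherwise. Then $V^-\ge U^0$ and $-V^+\ge U^0$. By Eq.~(\ref{root}), $\varepsilon(U)$ is nondecreasing in $U$. Thus Eq.~(\ref{lower}) gives $E_g\ge\varepsilon(U^0)$.

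For $t=\Delta$ the matrix $K$ is diagonal. Then $\varepsilon(U^0)$ solves $\varepsilon^2+W\varepsilon=4t^2$, which is the value in Eq.~(\ref{gap}).

For $t\ne\Delta$, write $K_1=|t^2-\Delta^2|$. For $0<x\le2\min(t,\Delta)$, define $\vartheta\ge0$ by $K_0-x^2=2K_1\cosh\vartheta$. Consider the positive $m$-periodic vector
\begin{equation}
\varphi_k=\cosh[\vartheta(k-m/2)],\qquad0\le k\le m.
\end{equation}
On the periodic lattice it solves $(\bar K+xU^0-x^2)\varphi=0$ at the unmodulated indices. At a modulated index the equation reads
\begin{equation}
(2K_1\cosh\vartheta-xW)\cosh\frac{m\vartheta}{2}=2K_1\cosh\Big(\frac{m\vartheta}{2}-\vartheta\Big),
\quad\text{or}\quad xW=2K_1\sinh\vartheta\tanh\frac{m\vartheta}{2}.
\end{equation}
As $x$ increases from $0$ to $2\min(t,\Delta)$, the right side of the last equation decreases strictly from a positive value to zero. There is thus exactly one solution $x=\varepsilon_\kappa$, which is Eq.~(\ref{gapk}).

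At this value, $(\bar K+xU^0-x^2)\varphi$ vanishes on the ring. On the open chain it is entrywise nonnegative, because only negative terms are removed at the ends. Taking the scalar product with the positive lowest eigenvector gives $\lambda_{\min}(\bar K+xU^0)\ge x^2$, with equality on the ring. By Eq.~(\ref{root}), $E_g\ge\varepsilon(U^0)\ge\varepsilon_\kappa$.

On the unfrustrated ring with $F=\sum_kU_k^0n_k$, the number $\varepsilon_\kappa$ is a one-particle level. The bound is therefore attained. For $m=1$, the identity $\sinh\vartheta\tanh(\vartheta/2)=\cosh\vartheta-1$ gives $x^2+Wx=4\min(t,\Delta)^2$, which proves Eq.~(\ref{gap}). As $W\to\infty$ we have $x\to0$, $e^{-\vartheta}\to|\delta|$ and $2K_1\sinh\vartheta\to4t\Delta$. This gives Eq.~(\ref{asym}).

\section{S5. Many-body topological invariant}

\subsection{A. Parity and uniqueness of the ground state}

On a ring, all states with $Q=N$ have the parity of $|\Omega\rangle$. This state depends continuously on $t,\Delta>0$, so its parity can be computed at $t=\Delta$. In the original gauge we then have $D_k=t(a_{2k+1}+ib_{2k-1})$. The state $|\Omega\rangle$ therefore has $ib_{2k-1}a_{2k+1}=1$ for all $k$, with $a_{2N+1}=sa_1$. The parity of the odd sites in this state is
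\begin{equation}
\prod_{j\ \mathrm{odd}}(-ia_jb_j)=(-i)^N(-i)^{N-1}a_1b_{2N-1}=(-i)^{2N-1}\,is=(-1)^{N+1}s.
\end{equation}
The filled even sites contribute $(-1)^N$, so the total parity is $-s$. By Eq.~(\ref{lower}), every ground state has this parity. Every state of the other parity has $Q\ne N$. This proves Eq.~(\ref{M}).

For uniqueness we use the Jordan-Wigner transformation $c_j=(\prod_{m<j}\sigma_m^z)\,|0\rangle\langle1|_j$, with $\sigma_j^z=1-2c_j^\dagger c_j$~\cite{LSM}. It gives
\begin{equation}\label{spin}
H=-\frac12\sum_j\big[(t+\Delta)\sigma_j^x\sigma_{j+1}^x+(t-\Delta)\sigma_j^y\sigma_{j+1}^y\big]+F(n).
\end{equation}
On a ring the closing bond carries an extra factor $-s\mathcal P$, which equals one in the sector $\mathcal P=-s$. In the occupation basis, each bond flips its two sites with amplitude $-t$ or $-\Delta$. These flips connect all configurations of a given parity. By the Perron-Frobenius theorem, the lowest state of such a sector is unique and has positive amplitudes.

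The ring therefore has a unique ground state. On the open chain the argument applies to both parities, and $\gamma_L$ makes their lowest energies equal. The open chain thus has exactly two ground states, one in each eigenspace of $i\gamma_L\gamma_R$. They are the two positive vectors just found, because parity commutes with $i\gamma_L\gamma_R$.

\subsection{B. Potentials on both sublattices}

Let $t\ne\Delta$. Replace $F$ by potentials $\mu$ and $\mu'$ on two sites $j<j'$ of the ring, with $j'-j=2r+1$. Up to a constant, $H=\frac i2\sum_{lm}a_l\Gamma_{lm}b_m$. When $\det\Gamma\ne0$, the ground-state parity is $\mathrm{sgn}\det\Gamma$~\cite{Kitaev}. The potentials are the diagonal entries of $\Gamma$. Without them,
\begin{equation}
\Gamma_0=-(t+\Delta)(\mathcal T-\delta\mathcal T^{-1}),\qquad
\Gamma_0^{-1}=-\frac{\sum_{m=0}^{N-1}\delta^m\mathcal T^{-2m-1}}{(t+\Delta)(1-s\delta^N)},
\end{equation}
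where $\mathcal T$ is the shift by one site and $\mathcal T^{2N}=s$. The diagonal of $\Gamma_0^{-1}$ vanishes. Its $(j,j')$ entry comes from $m=r$. Its $(j',j)$ entry comes from $m=N-1-r$ and carries a factor $s$. Hence
\begin{equation}
\frac{\det\Gamma}{\det\Gamma_0}=1-\frac{s\,\mu\mu'\,\delta^{N-1}}{(t+\Delta)^2(1-s\delta^N)^2}.
\end{equation}
For large enough $|\mu\mu'|$, this is negative for exactly one value of $s$, and then $M=+1$. The required strength grows exponentially with $N$.

\section{S6. String order}

We work on the open chain. In spin language, $O_{jj'}=\sigma_j^x\sigma_{j'}^x$. Introduce on the odd sites the non-Hermitian operators
\begin{equation}\label{zeta}
\zeta_j=\frac{t|0\rangle\langle1|_j+\Delta|1\rangle\langle0|_j}{\sqrt{t\Delta}}
=\frac{\sigma_j^x-i\delta\sigma_j^y}{\sqrt{1-\delta^2}},\qquad\zeta_j^2=1.
\end{equation}
We first prove that $\langle\zeta_j\zeta_{j'}\rangle\ge1$ in each of the two positive ground states.

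The Jordan-Wigner transformation and Eq.~(\ref{dpm}) give, in the original gauge,
\begin{equation}
\zeta_{2k-1}\zeta_{2k+1}=(2n_k-1)R_k,\qquad
R_k=\frac{d_{2k-1}^-d_{2k+1}^+}{t\Delta}=1+\frac{d_{2k-1}^-D_k}{t\Delta}.
\end{equation}
The operator $R_k$ fixes $|\Omega\rangle$ and anticommutes with $D_k$. It commutes with $D_l$ for $l\ne k$ and with all $f$ operators. These properties do not depend on the gauge, so we may now take $K=\bar K$.

Let $\Lambda=\{k:j<2k<j'\}$ and $R=\prod_{k\in\Lambda}R_k$. Write $D_I^\dagger$ and $\tilde D_I$ for products over a set $I$, taken in opposite orders. If $|I|=|I'|$, then $\langle\Omega|\tilde D_{I'}D_I^\dagger=\delta_{II'}\langle\Omega|$. Moving $R^\dagger$ to the right and using $\langle\Omega|R^\dagger|\Omega\rangle=1$, we find
\begin{equation}
\langle\Omega|\tilde D_{I'}R^\dagger D_I^\dagger|\Omega\rangle=(-1)^{|I\cap\Lambda|}\delta_{II'}.
\end{equation}
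The operator $\prod_{k\in\Lambda}(1-2D_k^\dagger\tilde D_k)$ has the same matrix elements. Both operators commute with all $f$ operators. So, between states of equal charge in our copy of the Fock space, $(\zeta_j\zeta_{j'})^\dagger$ can be replaced by
\begin{equation}
\Sigma=\prod_{k\in\Lambda}(2n_k-1)(1-2D_k^\dagger\tilde D_k).
\end{equation}

Put $\chi_k=-1$ for $k\in\Lambda$ and $\chi_k=1$ otherwise. Since $u_k=\sum_l\bar K_{kl}f_k^\dagger\tilde D_l$, we have
\begin{equation}
\Sigma|\Omega\rangle=|\Omega\rangle,\qquad\Sigma u_k^\dagger=u_k^\dagger\Sigma,\qquad
\Sigma u_k=\Big(\sum_l\chi_k\chi_l\bar K_{kl}f_k^\dagger\tilde D_l\Big)\Sigma.
\end{equation}
Consider $\langle\Omega|B_2\Sigma B_1|\Omega\rangle$, which vanishes unless $B_2B_1$ is closed, and move $\Sigma$ to the right. For each hole $p$ that closes within $B_1$, this replaces $\bar K_{k_pl}$ by $\chi_{k_p}\chi_l\bar K_{k_pl}$ in row $p$ of Eq.~(\ref{Wick}). The entries $K_0$ are unchanged. The column operations of Sec.~S2 then give $K_0^{N_h}\det(1-P')$ with $|P'_{xz}|=\bar P_{xz}$. By Eq.~(\ref{signs}), this is at least $w(B_2B_1)$. Summing over histories gives
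\begin{equation}
\langle\Omega|e^{-\beta H}(\zeta_j\zeta_{j'})^\dagger e^{-\beta H}|\Omega\rangle\ge Z(2\beta).
\end{equation}
By Eq.~(\ref{Zbounds}) and Sec.~S5, the vector $e^{-\beta H}|\Omega\rangle/\sqrt{Z(2\beta)}$ converges to the ground state in our copy. Hence $\langle\zeta_j\zeta_{j'}\rangle\ge1$. Taking the real part and using Eq.~(\ref{zeta}), we obtain
\begin{equation}\label{XY}
\langle\sigma_j^x\sigma_{j'}^x\rangle-\delta^2\langle\sigma_j^y\sigma_{j'}^y\rangle\ge1-\delta^2.
\end{equation}
For $j=j'$ this holds with equality.

In the occupation basis, the entries of $\sigma_j^x\sigma_{j'}^x$ are the moduli of those of $\sigma_j^y\sigma_{j'}^y$. A vector with nonnegative amplitudes therefore obeys $|\langle\sigma_j^y\sigma_{j'}^y\rangle|\le\langle\sigma_j^x\sigma_{j'}^x\rangle$. With Eq.~(\ref{XY}) this gives $\langle O_{jj'}\rangle\ge(1-\delta^2)/(1+\delta^2)$, which is Eq.~(\ref{order1}). Summing Eq.~(\ref{XY}) over all odd $j,j'$ and using $\langle(\sum_{j\ \mathrm{odd}}\sigma_j^y)^2\rangle\ge0$ gives Eq.~(\ref{order2}). Since $O_{jj'}$ conserves parity, both bounds extend to any superposition of the two ground states.

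To see that the constants are optimal, take $F=-W\sum_kn_k$ and let $W\to\infty$. The ground states have $Q=N$, so they tend to the two states $|\Omega\rangle$. These have $\zeta_j\zeta_{j'}=1$ for all odd $j,j'$. On the odd sites they are therefore proportional to
\begin{equation}
|+\rangle^{\otimes(N+1)}\pm|-\rangle^{\otimes(N+1)},\qquad
|\pm\rangle=\frac{\sqrt t\,|0\rangle\pm\sqrt\Delta\,|1\rangle}{\sqrt{t+\Delta}},
\end{equation}
where $\zeta|\pm\rangle=\pm|\pm\rangle$. We have $\langle\pm|\sigma^x|\pm\rangle=\pm\sqrt{1-\delta^2}$, $\langle+|\sigma^x|-\rangle=0$ and $\langle+|-\rangle=-\delta$. For $j\ne j'$, the two states thus give the two values
\begin{equation}
\langle O_{jj'}\rangle=\frac{1-\delta^2}{1\pm\delta^{N+1}}.
\end{equation}
The upper sign at $N=1$ saturates Eq.~(\ref{order1}), and the limit $N\to\infty$ saturates Eq.~(\ref{order2}).

\begin{thebibliography}{99}
\bibitem{Kitaev} A. Y. Kitaev, Phys. Usp. \textbf{44}, 131 (2001).
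\bibitem{Motrunich} O. Motrunich, K. Damle, and D. A. Huse, Phys. Rev. B \textbf{63}, 224204 (2001).
\bibitem{Cai} X. Cai, L.-J. Lang, S. Chen, and Y. Wang, Phys. Rev. Lett. \textbf{110}, 176403 (2013).
\bibitem{DeGottardi} W. DeGottardi, D. Sen, and S. Vishveshwara, Phys. Rev. Lett. \textbf{110}, 146404 (2013).
\bibitem{Gangadharaiah} S. Gangadharaiah, B. Braunecker, P. Simon, and D. Loss, Phys. Rev. Lett. \textbf{107}, 036801 (2011).
\bibitem{Stoudenmire} E. M. Stoudenmire, J. Alicea, O. A. Starykh, and M. P. A. Fisher, Phys. Rev. B \textbf{84}, 014503 (2011).
\bibitem{Lobos} A. M. Lobos, R. M. Lutchyn, and S. Das Sarma, Phys. Rev. Lett. \textbf{109}, 146403 (2012).
\bibitem{Zeng} Q.-B. Zeng, R. L\"u, and L. You, \emph{Topological Superconductors in One-Dimensional Mosaic Lattices}, arXiv:2012.07547.
\bibitem{Wang} Y. Wang, X. Xia, L. Zhang, H. Yao, S. Chen, J. You, Q. Zhou, and X.-J. Liu, Phys. Rev. Lett. \textbf{125}, 196604 (2020).
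\bibitem{Hattori} K. Hattori and A. Yamaguchi, \emph{Real-space formulation of topology for disordered Rice-Mele chains without chiral symmetry}, arXiv:2310.14204.
\bibitem{Hastings} M. B. Hastings, J. Math. Phys. \textbf{60}, 042201 (2019).
\bibitem{DeRoeck} W. De Roeck and M. Salmhofer, Commun. Math. Phys. \textbf{365}, 773 (2019).
\bibitem{Koma} T. Koma, \emph{Stability of Majorana Edge Zero Modes against Interactions}, arXiv:2205.11222.
\bibitem{Lapa} M. F. Lapa and M. Levin, \emph{Stability of ground state degeneracy to long-range interactions}, arXiv:2107.11396.
\bibitem{Katsura} H. Katsura, D. Schuricht, and M. Takahashi, Phys. Rev. B \textbf{92}, 115137 (2015).
\bibitem{Wouters} J. Wouters, H. Katsura, and D. Schuricht, Phys. Rev. B \textbf{98}, 155119 (2018).
\bibitem{Miao} J.-J. Miao, H.-K. Jin, F.-C. Zhang, and Y. Zhou, Phys. Rev. Lett. \textbf{118}, 267701 (2017).
\bibitem{McGinley} M. McGinley, J. Knolle, and A. Nunnenkamp, Phys. Rev. B \textbf{96}, 241113(R) (2017).
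\bibitem{Fendley} P. Fendley, J. Phys. A \textbf{49}, 30LT01 (2016).
\bibitem{Moudgalya} S. Moudgalya and O. I. Motrunich, \emph{Strong Zero Modes via Commutant Algebras}, arXiv:2603.02326.
\bibitem{Kawabata} K. Kawabata, R. Kobayashi, N. Wu, and H. Katsura, Phys. Rev. B \textbf{95}, 195140 (2017).
\bibitem{Fagotti} M. Fagotti, J. Stat. Mech. (2014) P03016.
\bibitem{Pfeuty} P. Pfeuty, Ann. Phys. (N.Y.) \textbf{57}, 79 (1970).
\bibitem{Werner} P. Werner, A. Comanac, L. de' Medici, M. Troyer, and A. J. Millis, Phys. Rev. Lett. \textbf{97}, 076405 (2006).
\bibitem{Gull} E. Gull, A. J. Millis, A. I. Lichtenstein, A. N. Rubtsov, M. Troyer, and P. Werner, Rev. Mod. Phys. \textbf{83}, 349 (2011).
\bibitem{LSM} E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) \textbf{16}, 407 (1961).
\end{thebibliography}
\end{document}
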